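# All Multi-Instanton Solutions to the Selfdual Yang-Mills Equation on a Class of Curved Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-action solutions of the selfdual Yang-Mills equation on $\mathbb R\times\mathcal M_3$, where $\mathcal M_3$ is $\mathbb R^3$ or $S^3$ with any complete rotationally symmetric metric, and on a wider class of time-dependent backgrounds. No symmetry is imposed on the gauge field, and no asymptotic condition on the metric. The charge is always an integer $k$, and the moduli space is canonically homeomorphic to the flat ADHM moduli space. For $SU(2)$ this gives the complete $(8k-3)$-parameter family. The action density also obeys exact sum rules that do not depend on the metric.

## 1. Introduction

Instantons describe tunnelling between the classical vacua of a gauge theory [1]. A semiclassical computation integrates over their moduli space, so it requires all of them. The same is true of instanton counting and of supersymmetric localization on curved spaces [2].

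On $\mathbb R^4$, Witten found a $2k$-parameter family of cylindrically symmetric $SU(2)$ solutions of charge $k$ [3]. The ADHM construction then gave every finite-action solution [4].

On curved spaces with $SO(3)$ isometry, most work keeps Witten's Ansatz. Harland treated $\mathbb R\times\mathbb H^3$, leaving finiteness of the action unproved for $k>1$ [5]. Nagy and Oliveira classified the symmetric instantons on the Euclidean Schwarzschild space [6]. Nian and Qian proposed symmetric multi-instantons for the metrics $dt^2+h(r)dr^2+r^2d\Omega^2$, obtained from Witten's by a change of variables [7]. As we explain in Sec. 2, that change of variables preserves selfduality only when $h\equiv1$.

For gauge fields without symmetry, the closest work is that of Jarvis and Norbury [8]. They used the Kähler structure of $\mathbb H^2\times S^2$ to reprove Atiyah's loop-group description of instantons on $S^4$ [9], and also considered degenerating metrics and some other four-manifolds. Norbury used this method to construct periodic instantons, where completeness of the family was left conditional on a decay conjecture [10]. Quantization of the action has been proved for certain product ends by Chern-Simons methods [11].

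In this paper we solve the existence and completeness problems together, for an arbitrary warping function. We show that each ADHM instanton is carried to an instanton of the curved space by a unique positive complex gauge transformation tending to the identity on the axis and at infinity. We also show that every instanton of the curved space arises in this way. To our knowledge, this independence of the metric is new. The existence argument adapts the method of [8, 10]. The main new step is a counting argument in Sec. 4, which uses only finiteness of the action and replaces decay estimates.

## 2. The Selfdual Equation on Curved Space

**Backgrounds.** Use coordinates $(t,\vec x)$ on $\mathbb R^4$, with $\rho=|\vec x|$. Let $P$ be a finite, possibly empty, subset of the axis $\rho=0$. A *background* is $M=\mathbb R^4\setminus P$ with a smooth Riemannian metric
$$
g=dt^2+d\rho^2+R(t,\rho)^2\,d\Omega^2 . \tag{1}
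$$
Smoothness implies that $R/\rho$ is smooth and positive on $M$. Nothing is assumed about $R$ near $P$ or at infinity. We write $z=t+i\rho$.

An *instanton* is a smooth selfdual connection with finite action $S=-\frac12\int\mathrm{tr}\,F_{\mu\nu}F^{\mu\nu}\,d\mathrm{vol}$. The gauge group is $SU(N)$ unless stated otherwise. Both conditions are conformally invariant, so (1) covers the following spaces.

- **$\mathbb R\times\mathcal M_3$ with $\mathcal M_3\cong\mathbb R^3$ complete and rotationally symmetric.** Here $\rho$ is the distance from the centre and $R=r(\rho)$. In the notation of [7], $d\rho=\sqrt h\,dr$.
- **$\mathbb R\times\mathcal M_3$ with $\mathcal M_3\cong S^3$ rotationally symmetric.** If $0\le\rho\le L$, the map $z\mapsto e^{\pi z/L}$ brings the metric conformally to the form (1), with $P=\{0\}$.
- **$S^4\subset\mathbb R^2\oplus\mathbb R^3$ with any $SO(3)$-invariant metric.** The fixed set of $SO(2)$ is a two-sphere with an isometric reflection. Uniformize it so that the reflection becomes $z\mapsto\bar z$.

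**Holomorphic form of the equation.** The complement of the axis is $X=\Sigma\times S^2$, where $\Sigma=\{\mathrm{Im}\,z>0\}$. On $X$ the metric $\hat g=R^{-2}g$ is Kähler, with Laplacian
$$
\hat\Delta=R^2\Delta+\Delta_{S^2},\qquad \Delta=\partial_t^2+\partial_\rho^2 .
$$
We orient $M$ oppositely to the complex orientation; the isometry $\vec x\mapsto-\vec x$ exchanges the two choices. Selfduality then reads
$$
F^{0,2}=0,\qquad \Lambda F\equiv R^2F_{t\rho}+\frac{F_{\theta\phi}}{\sin\theta}=0 . \tag{2}
$$

The first equation does not contain $R$, and it defines a holomorphic bundle $E\to X$. The gauge field is the Chern connection of a Hermitian metric $H$ on $E$, with curvature $F_H=\bar\partial(H^{-1}\partial H)$ in a holomorphic frame. We call $H$ *Hermitian-Yang-Mills* (HYM) if $\Lambda F_H=0$. Throughout, $\det E$ is trivialized, and all frames and Hermitian metrics have determinant one.

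In Witten's Ansatz, with a complex scalar $\varphi$ and an Abelian potential $a$, Eq. (2) becomes
$$
D_t\varphi+iD_\rho\varphi=0,\qquad R^2(\partial_ta_\rho-\partial_\rho a_t)=1-|\varphi|^2 , \tag{3}
$$
where $D=\partial-ia$. The substitution of [7] is $\tilde r^2D_{\tilde r}=r^2D_\rho$. It brings the second equation to its flat form, but the first becomes
$$
D_t\varphi+i(\tilde r/r)^2D_{\tilde r}\varphi=0 .
$$
For a flat-space solution of nonzero charge, $D_{\tilde r}\varphi$ is real analytic and not identically zero. Such a solution therefore satisfies this equation only if $\tilde r\equiv r$, that is, $h\equiv1$. Our approach is to keep $E$ fixed and change $H$.

**Standard tools.** We use four known facts.

*(A) Dirichlet problem* [12]. On a holomorphic bundle over a compact connected Kähler manifold with nonempty boundary, every smooth Hermitian metric on the boundary extends uniquely to a HYM metric, smooth up to the boundary. The condition $\det H=1$ is preserved, because $\log\det H$ is harmonic.

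*(B) Interior estimates* [13]. Define the distance
$$
\ell(K,H)=\|\log K^{-1}H\|=\max_{v\ne0}\Big|\log\frac{H(v,v)}{K(v,v)}\Big| ,
$$
where $\|\cdot\|$ is the operator norm. Suppose $H$ is HYM and $\ell(K,H)\le c$ on a ball. Then all derivatives of $K^{-1}H$ are bounded on a smaller ball. The bounds depend only on $c$ and on smooth bounds for the Kähler metric and the Chern connection of $K$.

*(C) Subharmonicity* [14]. Any two metrics satisfy
$$
\hat\Delta\log\mathrm{tr}(K^{-1}H)\ge-2\|\Lambda F_K\|-2\|\Lambda F_H\| .
$$
Apply this to $\mathrm{Sym}^nE$, divide by $n$, and let $n\to\infty$. This replaces the trace by the largest eigenvalue. Exchanging $K$ and $H$ and taking the maximum gives, as distributions,
$$
\hat\Delta\,\ell(K,H)\ge-2\|\Lambda F_K\|-2\|\Lambda F_H\| . \tag{4}
$$
Let $\langle\cdot\rangle$ denote the average over the sphere $S_z=\{z\}\times S^2$. If both metrics are HYM, then
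$$
\Delta\langle\ell(K,H)\rangle\ge0 . \tag{5}
$$
The function $R$ has dropped out of this inequality.

*(D) Donaldson's functional* [15]. In the complex orientation, define the charge density on $\Sigma$ by
$$
q_H\,dt\wedge d\rho=\frac1{8\pi^2}\int_{S^2}\mathrm{tr}\,F_H\wedge F_H .
$$
If $H$ is HYM, then $q_H\ge0$ and $S=8\pi^2\int_\Sigma q_H$. For a path of metrics $H_\tau$ from $K$ to $H$, set
$$
\mathcal D(K,H)(z)=\frac i{2\pi}\int_0^1d\tau\int_{S_z}\mathrm{tr}\big(H_\tau^{-1}\dot H_\tau F_{H_\tau}\big).
$$
This does not depend on the path. Integrating the identity $\partial_\tau\mathrm{tr}\,F^2=2\bar\partial\partial\,\mathrm{tr}(H^{-1}\dot HF)$ over $\tau$ and the sphere gives
$$
\Delta\mathcal D(K,H)=4\pi(q_H-q_K). \tag{6}
$$
If $K$ is flat on $S_z$ and $s=\log K^{-1}H$ has eigenvalues $\lambda_a$, then in a unitary eigenbasis
$$
\mathcal D(K,H)=\frac1{2\pi}\int_{S_z}\sum_{a,b}\Psi(\lambda_a-\lambda_b)\,|(\bar\partial s)_{ab}|^2,\qquad
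\Psi(x)=\frac{e^x-1-x}{x^2}\ge\frac1{2+|x|}. \tag{7}
$$
Here $\bar\partial$ acts along the sphere.

## 3. Multi-Instanton Solutions

A *seed* is a holomorphic bundle $E\to X$ with a metric $K$ whose curvature has compact support in $X$. This notion involves neither $R$ nor $P$. We now turn a seed into an instanton on any background, by exhaustion as in [8, 10, 16].

Introduce
$$
\xi=\frac{z-i}{z+i},\qquad b=1-|\xi|^2=\frac{4\rho}{|z+i|^2},\qquad \Delta b=-\frac{16}{|z+i|^4}<0 .
$$
The closed discs $\Sigma_\epsilon=\{b\ge\epsilon\}$ exhaust $\Sigma$. Thus "$b\to0$" includes the approach to the axis, to $P$ and to infinity.

**Existence.** By (A), there is a HYM metric $H_\epsilon$ on $\Sigma_\epsilon\times S^2$ equal to $K$ on the boundary. Since $F_K$ has compact support, we can choose $C$ with $2\|\Lambda F_K\|\le-CR^2\Delta b$ on $X$. By (4), the function $\ell(K,H_\epsilon)-Cb$ is subharmonic. It is negative on the boundary, hence everywhere. By (B), a subsequence of the $H_\epsilon$ converges smoothly on compact sets to a HYM metric $H$ with
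$$
\ell(K,H)\le Cb . \tag{8}
$$

**Uniqueness.** Let $H_1$ be any HYM metric with $\langle\ell(K,H_1)\rangle\to0$ as $b\to0$. By (5) and (8), the nonnegative function $\langle\ell(H,H_1)\rangle$ is subharmonic and tends to zero as $b\to0$. Hence $H_1=H$.

The maximum principle also gives the rate of convergence: $\ell(H_\epsilon,H)\le C\epsilon$ on $\Sigma_\epsilon\times S^2$.

**Finite action.** For small $\epsilon$, the metric $K$ is flat near $\partial\Sigma_\epsilon\times S^2$. On that boundary, $\log K^{-1}H_\epsilon$ and its derivatives along the sphere vanish. By (7), $\mathcal D(K,H_\epsilon)$ vanishes to second order on $\partial\Sigma_\epsilon$. Integrating (6) gives $\int_{\Sigma_\epsilon}q_{H_\epsilon}=\int_\Sigma q_K$. Fatou's lemma then yields
$$
\int_\Sigma q_H\le\int_\Sigma q_K<\infty .
$$

**Smoothness on the axis.** Take a small half-disc $U\subset\Sigma$ centred at a point of $\mathbb R\setminus P$. The metric $K$ is flat on the simply connected set $U\times S^2$, so there is a holomorphic frame in which $K=1$. In this frame, (8) gives $H-1=O(\rho)$.

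On each region $\{|z-z_0|<\rho_0/2\}\times S^2$, where $\rho_0=\mathrm{Im}\,z_0$, use the coordinate $(z-z_0)/\rho_0$. Because $R/\rho$ is smooth and positive, $\hat g$ is uniformly positive and has uniformly bounded derivatives in these coordinates. So (B) bounds all rescaled derivatives of $H$.

The matrix $Y=H-1$ solves the linear elliptic system $\Lambda\bar\partial(H^{-1}\partial Y)=0$, whose coefficients are now controlled. Schauder estimates show that all rescaled derivatives of $Y$ are $O(\rho_0)$. In the unitary gauge
$$
A=H^{-1/2}\partial H^{1/2}-(\bar\partial H^{1/2})H^{-1/2},
$$
the Cartesian components therefore satisfy $A_\mu=O(1)$ and $\partial_\nu A_\mu=O(1/\rho)$.

The axis has codimension three, so $A\in W^{1,p}$ across it for $2<p<3$. On a small ball, Uhlenbeck's theorem [17] provides a $W^{2,p}$ transformation to Coulomb gauge. In that gauge the selfdual equation is elliptic, and $A$ is smooth because $p>2$.

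Finally, let $u$ be a unitary gauge transformation, defined off the axis, between two connections that are smooth across it. The equation $du=uA-A'u$ shows that $u$ is locally Lipschitz, so it extends across the axis and is smooth there. Hence the local extensions patch together, and the extension is unique up to gauge.

In summary, we have proved the following.

**Proposition.** *For every seed $(E,K)$ and every background, there is exactly one HYM metric $H$ with $\langle\ell(K,H)\rangle\to0$ as $b\to0$. It satisfies (8) and defines an instanton on $M$.*

## 4. Topological Property and Completeness

Now let $A$ be an arbitrary instanton on a background, with associated pair $(E,H)$ and density $q=q_H$. We compute its charge and show that it comes from a seed.

**Centres.** Let $Z\subset\Sigma$ be the set of $z$ for which $E|_{S_z}$ is holomorphically nontrivial. We call these points the *centres*. By Grothendieck's splitting theorem, $z\in Z$ exactly when $H^1(S_z,E(-1))\ne0$. By Grauert's semicontinuity theorem, $Z$ is an analytic subset of $\Sigma$.

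Near a point of $\mathbb R\setminus P$, take a smooth unitary gauge. The restriction of $A$ to $S_z$, regarded as a form $\alpha$ on the unit sphere, is $O(\rho)$ in $C^1$. On $S^2$ the operator $\bar\partial$ has a bounded right inverse $C^{0,1/2}\to C^{1,1/2}$. The equation $e=1-\bar\partial^{-1}(\alpha^{0,1}e)$ can therefore be solved by iteration. After normalizing its constant determinant, we obtain a holomorphic frame of $E|_{S_z}$ with
$$
\|e-1\|_{C^1(S^2)}=O(\rho). \tag{9}
$$
Thus $Z$ avoids a neighbourhood of $\mathbb R\setminus P$. It is discrete, and can accumulate only at $P\cup\{\infty\}$.

**A counting function.** Over $\Sigma\setminus Z$, the bundle $E$ is pulled back from the base. Holomorphic bundles on open Riemann surfaces are trivial, so we may fix a holomorphic frame on $(\Sigma\setminus Z)\times S^2$. In this frame define
$$
m(z)=\mathcal D(1,H)(z).
$$
Replacing $1$ by another metric constant on $S_z$ does not change $m$, since the two are joined by metrics that are flat on $S_z$. From (6), (7) and (9),
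$$
m\ge0,\qquad \Delta m=4\pi q\ \text{ on }\Sigma\setminus Z,\qquad m=O(\rho^2)\ \text{ near each point of }\mathbb R\setminus P .
$$
Since $q$ is smooth at a centre $z_j$ and $m\ge0$, Bôcher's theorem gives
$$
m=-\nu_j\log|z-z_j|^2+\text{smooth}.
$$

We claim that $\nu_j$ is a positive integer depending only on $E$. Use the frame to extend $E$ trivially from a neighbourhood of $S_{z_j}$ to a bundle $\tilde E$ on $\mathbb P^1\times S^2$. Give $\tilde E$ a metric equal to $H$ near $S_{z_j}$ and to $1$ outside a larger neighbourhood. Integrating (6) over $\mathbb P^1\setminus\{z_j\}$ gives $\nu_j=c_2(\tilde E)$.

Let $\pi$ be the projection to $\mathbb P^1$, and let $(-1)$ denote the twist along $S^2$. Riemann-Roch gives $c_2(\tilde E)=-\chi(\tilde E(-1))$. The sheaf $\pi_*\tilde E(-1)$ vanishes, while $R^1\pi_*\tilde E(-1)$ is nonzero and supported at $z_j$. So $\nu_j$ is the length of $R^1\pi_*E(-1)$ at $z_j$, which proves the claim.

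Extend $m$ and $q$ by zero to the lower half-plane. Because $m=O(\rho^2)$, cutting off a test function at distance $\epsilon$ from the real axis produces an error $O(\epsilon)$. Hence, as distributions on $\mathbb C\setminus P$,
$$
\Delta m=4\pi\Big(q-\sum_j\nu_j\delta_{z_j}\Big). \tag{10}
$$
Inside $\Sigma$, this is a form of Quillen's curvature formula for the determinant line bundle [18]. We now combine it with the positivity of $m$.

**The charge.** For $p\in P\cup\{\infty\}$, let $\zeta_p=z-p$, or $\zeta_\infty=-1/z$. Let $f(\tau)\ge0$ be the mean of $m$ on the circle $|\zeta_p|=e^{-\tau}$. By (10), for almost all large $\tau_0<\tau$,
$$
f'(\tau)-f'(\tau_0)=2\int_{e^{-\tau}<|\zeta_p|<e^{-\tau_0}}\Big(q-\sum_j\nu_j\delta_{z_j}\Big).
$$
The action is finite, so $q$ is integrable. If infinitely many centres accumulated at $p$, we would have $f'\to-\infty$, contradicting $f\ge0$. Therefore $Z$ is finite.

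It follows that $f'$ is bounded and that $m$ is subharmonic in a punctured neighbourhood of $p$. The mean value inequality on discs of radius $|\zeta_p|/2$ gives $m=O(\log(1/|\zeta_p|))$. Set
$$
B(z)=\prod_j\Big(\frac{z-z_j}{z-\bar z_j}\Big)^{\nu_j}.
$$
The function $m+\log|B|^2$ is subharmonic on $\Sigma$, vanishes on $\mathbb R\setminus P$, and grows at most logarithmically at each $p$. The functions $\mathrm{Re}\,(\zeta_p/i)^{-1/2}$ are harmonic on $\Sigma$ and at least $|2\zeta_p|^{-1/2}$. Subtract $\epsilon$ times their sum, apply the maximum principle, and let $\epsilon\to0$. This gives
$$
0\le m\le-\log|B|^2 . \tag{11}
$$

In particular, $m\to0$ as $b\to0$, and $m=O(|\zeta_p|)$ near $p$. A cutoff around $p$ then shows that (10) holds on the whole Riemann sphere. Testing it against a smooth function equal to $\xi^n$ on $\Sigma$, we obtain
$$
\int_\Sigma\xi^n\,q\,dt\,d\rho=\sum_j\nu_j\,\xi(z_j)^n,\qquad n=0,1,2,\dots \tag{12}
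$$
The case $n=0$ says that $S=8\pi^2k$ with $k=\sum_j\nu_j$.

**Every instanton has a seed.** For $z\notin Z$, the matrix $H(z,\cdot)$ maps $S^2$ to the nonpositively curved space $SL(N,\mathbb C)/SU(N)$. Let $\bar H(z)$ be its centre of mass [19]. It depends smoothly on $z$, and $s=\log\bar H^{-1}H$ satisfies $\langle s\rangle=0$.

Since $s$ is selfadjoint, $|ds|^2=2|\bar\partial s|^2$ on the sphere. As in [15], the $L^1$ Poincaré inequality, Cauchy-Schwarz and (7) give
$$
\langle|s|\rangle^2\le c_1\langle|\bar\partial s|\rangle^2\le c_2\,m\,\big(1+\langle|s|\rangle\big),
$$
with constants depending only on $N$. Therefore
$$
\langle\ell(\bar H,H)\rangle\le c_3(\sqrt m+m). \tag{13}
$$

Choose $0<\delta<1/2$ with $Z\subset\{b>2\delta\}$. Let $\eta(\epsilon)$ be the maximum of the right side of (13) on the circle $b=\epsilon$. By (11), $\eta(\epsilon)\to0$ as $\epsilon\to0$.

Apply (A) in complex dimension one to the annulus $\{\epsilon\le b\le\delta\}$. It gives a flat metric $K_\epsilon(z)$ with boundary values $\bar H$. Pulled back to $X$, this metric is still flat, hence HYM for every $R$. By (5) and $\Delta b<0$,
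$$
\langle\ell(K_\epsilon,H)\rangle\le\eta(\epsilon)+\eta(\delta)\,b/\delta .
$$
The functions $\ell(K_\epsilon,H)$ are nonnegative and $\hat\Delta$-subharmonic. This bound on their averages therefore bounds them uniformly on compact sets. By (B), a subsequence of the $K_\epsilon$ converges on $\{b<\delta\}$ to a flat metric $K_0$ with
$$
\langle\ell(K_0,H)\rangle\le\eta(\delta)\,b/\delta . \tag{14}
$$

Let $\vartheta(b)$ be a smooth cutoff equal to $1$ for $b\le\delta/3$ and to $0$ for $b\ge2\delta/3$. Then
$$
K=H\exp\big(\vartheta\log H^{-1}K_0\big) \tag{15}
$$
is a seed metric. By (14) and the Proposition, $H$ is the solution that it generates.

**Changing the background.** Given a second background $(M',g')$, the same seed generates an instanton $(E,H')$ on $M'$. Applying (8) twice gives
$$
\ell(H,H')\le Cb . \tag{16}
$$
By (5), $H'$ is the only HYM metric for $g'$ with $\ell(H,H')\to0$. So $H'$ does not depend on the choice of seed, and the construction respects gauge equivalence. The relation (16) is symmetric, so the construction is a bijection on gauge classes. It leaves $E$ unchanged, and hence preserves the centres, their multiplicities and the charge.

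**Continuity.** Give the moduli spaces the topology of smooth convergence on compact sets, up to gauge. Suppose $A_i\to A$ on $M$, all of charge $k$. The densities $q_i$ converge pointwise and have the same integral as $q$, so they converge in $L^1$. By (12) with $1\le n\le k$, the centres converge, counted with multiplicity.

By (11), we can then choose $\delta$, and a bound for $\eta(\delta)$, independently of $i$. By (14), subharmonicity and (B), the seeds (15) have uniformly bounded curvature, supported in $\{b\ge\delta/3\}$. The constant in (16) is therefore uniform in $i$.

Now (B) and uniqueness imply that $A_i'\to A'$ on compact subsets of $X$. The actions are all equal, so the action densities converge in $L^1$, and no action concentrates on the axis. Uhlenbeck compactness [17] then gives convergence on compact subsets of $M'$, up to gauge. The same argument applies to the inverse map.

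Taking one of the two backgrounds to be flat $\mathbb R^4$, where the instantons are those of ADHM [4], we arrive at the main result.

**Theorem.** *Let $(M,g)$ be any background (1).*

1. *Every $SU(N)$ instanton on $M$ has finitely many centres. Its action is $8\pi^2k$ with $k=\sum_j\nu_j\in\mathbb Z_{\ge0}$, and it obeys the sum rules (12).*
2. *For every instanton $A_0$ on flat $\mathbb R^4$, there is a unique smooth positive Hermitian $\gamma:X\to SL(N,\mathbb C)$ such that $\gamma\to1$ uniformly as $b\to0$ and the unitary connection defined by*
$$
\bar\partial_A=\gamma\,\bar\partial_{A_0}\gamma^{-1}
$$
*is selfdual for $g$. Up to gauge, $A$ extends to an instanton on $M$, with the same charge and centres as $A_0$.*
3. *The map $[A_0]\mapsto[A]$ is a homeomorphism from the charge-$k$ ADHM moduli space onto the full charge-$k$ moduli space of $(M,g)$.*

In particular, for $SU(2)$ and $k\ge1$ the moduli space is a manifold of dimension $8k-3$. For $k=1$ it is an open five-ball.

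**Other gauge groups.** The bijection extends to every compact Lie group $G$. Embed $G$ in some $SU(N)$ as the stabilizer of a unit vector in a unitary representation, which is possible by the Mostow-Palais theorem. A $G$-connection is then an $SU(N)$-connection together with a parallel section $T$ lying in the orbit of that vector.

Both $T$ and its $H$-adjoint $T^*$ are holomorphic. Their squared $H'$-norms are subharmonic and tend to $1$ by (16), so they are at most $1$. Since $T^*(T)=1$, both equal $1$. The Bochner formula $\hat\Delta|T|^2=2|\nabla T|^2$, applied with $g'$ and $H'$, shows that $T$ is parallel for the new connection. It thus extends across the axis, and by (16) it lies in the same orbit.

## 5. Examples

**(1) Cylindrically symmetric solutions.** Let $A_0$ be one of Witten's solutions. On each sphere, $E$ is an extension of $\mathcal O(1)$ by $\mathcal O(-1)$ with class $\varphi(z)$. The centres are therefore the zeros of $\varphi$, and these can be prescribed arbitrarily [20].

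By uniqueness, $\gamma$ is rotationally equivariant, so $\gamma=\exp(\psi(t,\rho)\,\vec x\cdot\vec\sigma/\rho)$ for a real function $\psi$. This transformation preserves Witten's Ansatz and multiplies $\varphi$ by a positive function tending to $1$. Every background thus has a symmetric instanton with any prescribed centres. This is the family sought in [7].

By (3), the function $u=\log|\varphi|^2$ solves
$$
\Delta u=\frac2{R^2}(e^u-1)+4\pi\sum_j\nu_j\delta_{z_j},\qquad u\to0\ \text{ as }b\to0 . \tag{17}
$$
The maximum principle shows that this solution is unique and that $|B|\le|\varphi|\le1$.

Away from the centres, the shift of $u$ by $2\log R$ turns (17) into Liouville's equation exactly when $R^2\Delta\log R=-1$. One then has the familiar expression
$$
|\varphi|=\frac{2R\,|W'(z)|}{1-|W(z)|^2}, \tag{18}
$$
with $W$ holomorphic. On $\mathbb R\times\mathcal M_3$ the condition is $rr''-r'^2=-1$, which means that $\mathcal M_3$ has constant curvature.

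**(2) The Einstein static universe and its deformations.** Here $r=\sin\rho$ with $0\le\rho\le\pi$, and $\mathbb R\times\mathrm{dS}_3^E$ differs only by a scale. The known conformal map to $\mathbb R^4\setminus\{0\}$ gives the symmetric solutions. In the original coordinates they are (18) with $R=\sin\rho$ and
$$
W=\prod_{j=0}^k\frac{e^z-a_j}{e^z-\bar a_j},\qquad \mathrm{Im}\,a_j>0 .
$$

Now deform the sphere to $r=\sin\rho+\kappa\sin^3\rho$, with $\kappa>-1$ and $\kappa\ne0$. The space is no longer conformally flat, but the Theorem gives the same moduli spaces for every such $\kappa$.

The chart $0\le r<1$ used in [7] covers only a hemisphere. Restricting instantons to it gives continuously varying charges, as also happens on Euclidean AdS$_4$ [21]. So the completeness assumption on $\mathcal M_3$ cannot simply be dropped.

**(3) $\mathbb R\times\mathbb H^3$ and other noncompact spaces.** For $R=\sinh\rho$, Harland [5] proposed (18) with
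$$
W=e^{iz}\beta(z),\qquad \beta=\prod_{j=1}^k\frac{z-a_j}{z-\bar a_j},\qquad \mathrm{Im}\,a_j>0 .
$$
We can now prove that these fields have finite action and charge $k$. With $v=-\log|\beta|$,
$$
|\varphi|=\Big|1-i\frac{\beta'}\beta\Big|\frac{\sinh\rho}{\sinh(\rho+v)},\qquad
-i\frac{\beta'}\beta=\sum_j\frac{2\,\mathrm{Im}\,a_j}{(z-a_j)(z-\bar a_j)} .
$$
On the real axis, $v=0$ and $-i\beta'/\beta=\partial_\rho v>0$. At infinity, $v=O(\rho/|z|^2)$ and $\beta'/\beta=O(|z|^{-2})$. Hence $|\varphi|\to1$ as $b\to0$.

The zeros of $1-i\beta'/\beta$ are nonreal and occur in conjugate pairs. Including the zeros at any repeated $a_j$, it follows that $W'$ has exactly $k$ zeros in $\Sigma$. By uniqueness in (17), Harland's field is one of our instantons, and its action is $8\pi^2k$. The Theorem places these fields inside the complete $(8k-3)$-parameter family.

The Theorem applies equally to spaces that are not conformally flat, such as those with a cylindrical end, $r=\tanh\rho$, or a shrinking end, $r=\rho e^{-\rho^2}$.

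**(4) Centres of a general solution.** The centres can be read off from the ADHM data. Let $\mathsf M(x)$ be the ADHM matrix, with $\mathsf M^\dagger\mathsf M=\mathsf Q\otimes1_2$, and put $\mathsf p=\det\mathsf Q$. This is a positive polynomial with leading term $|x|^{2k}$. The flat charge density is $-\Box^2\log\mathsf p/16\pi^2$, where $\Box$ is the Laplacian of $\mathbb R^4$ [22].

For $w(z)=\xi^n-1$, regarded as a function on $\mathbb R^4$, we have $\Box w=2iw'/\rho$ and $\Box^2w=-8\pi i\,w'(t)\,\delta^3(\vec x)$. Since $w=O(1/|x|)$, integration by parts has no contribution from infinity, and
$$
\int_\Sigma w\,q\,dt\,d\rho=\frac1{2\pi i}\int_{\mathbb R}w(t)\,\partial_t\log\mathsf p(t,\vec0)\,dt .
$$
Close the contour in $\Sigma$ and compare with (12). The centres are the $k$ roots of $\mathsf p(z,\vec0)$ in $\Sigma$.

This determines all the moments (12) explicitly on every background. For example, the curved counterpart of a single instanton of size $\lambda$ at $(t_0,\vec x_0)$ has its centre at $z_1=t_0+i\sqrt{|\vec x_0|^2+\lambda^2}$.

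## 6. Conclusions

We have shown that all backgrounds (1) share the instanton moduli spaces of flat space. For $SU(2)$, this establishes the existence of the $2k$-parameter symmetric family, enlarges it to $8k-3$ parameters, and proves that there are no other finite-action solutions. Integrality of the charge follows from finiteness of the action alone.

For general $R$ we do not obtain the gauge potentials in closed form. They are given by a convergent limit with an error bound, while their action, centres and moments (12) are explicit.

Spaces without a regular axis, and spaces with periodic time, lie outside our class and can carry non-integer charges [5, 6]. The identity (10) is local on $\Sigma$, so it may also be useful for classifying instantons on those spaces.

## References

[1] A. Belavin, A. Polyakov, A. Schwartz and Yu. Tyupkin, Phys. Lett. B 59 (1975) 85.

[2] N. Nekrasov, Adv. Theor. Math. Phys. 7 (2003) 831; V. Pestun, Commun. Math. Phys. 313 (2012) 71.

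[3] E. Witten, Phys. Rev. Lett. 38 (1977) 121.

[4] M. Atiyah, V. Drinfeld, N. Hitchin and Yu. Manin, Phys. Lett. A 65 (1978) 185; K. Uhlenbeck, Commun. Math. Phys. 83 (1982) 11.

[5] D. Harland, *Hyperbolic calorons, monopoles, and instantons*, arXiv:hep-th/0703277.

[6] Á. Nagy and G. Oliveira, *From vortices to instantons on the Euclidean Schwarzschild manifold*, arXiv:1710.11535.

[7] J. Nian and Y. Qian, *Exact multi-instanton solutions to selfdual Yang-Mills equation on curved spaces*, arXiv:1912.03299.

[8] S. Jarvis and P. Norbury, *Degenerating metrics and instantons on the four-sphere*, J. Geom. Phys. 27 (1998) 79.

[9] M. Atiyah, Commun. Math. Phys. 93 (1984) 437.

[10] P. Norbury, *Periodic instantons and the loop group*, arXiv:math-ph/9902007.

[11] K. Wehrheim, arXiv:math/0503341; D. Duncan, arXiv:1610.07057.

[12] S. Donaldson, *Boundary value problems for Yang-Mills fields*, J. Geom. Phys. 8 (1992) 89, Theorem 1.

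[13] S. Bando and Y.-T. Siu, in *Geometry and Analysis on Complex Manifolds* (World Scientific, 1994), p. 39; A. Jacob and T. Walpuski, Commun. Partial Differential Equations 43 (2018) 1566, Theorem C.1.

[14] C. Simpson, J. Amer. Math. Soc. 1 (1988) 867, Lemma 3.1.

[15] S. Donaldson, Proc. London Math. Soc. 50 (1985) 1; Duke Math. J. 54 (1987) 231.

[16] L. Ni and H. Ren, Trans. Amer. Math. Soc. 353 (2001) 441.

[17] K. Uhlenbeck, Commun. Math. Phys. 83 (1982) 31; S. Donaldson and P. Kronheimer, *The Geometry of Four-Manifolds* (Oxford, 1990), Secs. 2.3 and 4.4.

[18] D. Quillen, Funct. Anal. Appl. 19 (1985) 31.

[19] H. Karcher, Commun. Pure Appl. Math. 30 (1977) 509.

[20] M. Heins, Nagoya Math. J. 21 (1962) 1.

[21] B. Tekin, *No smooth real instanton saddles in self-dual Yang-Mills on AdS$_4$*, arXiv:2611.02655.

[22] H. Osborn, Ann. Phys. 135 (1981) 373.
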